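\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\nt}{\mathrel{\widehat{\to}}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The path of the zero of nonpositive type]
{The path of the zero of nonpositive type: short proofs by uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Snoo, Winkler, and Wojtylak showed that the zero of nonpositive type of a
generalized Nevanlinna function with one negative square can pass through a
real point of holomorphy in exactly four ways. Here the list of cases and the
description of the path are obtained together from one formula. The argument
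uses only the inverse function theorem and the uniqueness of this zero, which
is proved directly from the kernel. Their criterion for the path to contain a
real interval and their classification of real paths also receive short
proofs. The factorization theorem for generalized Nevanlinna functions is not
used.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be meromorphic on $\dC\setminus\dR$ with $Q(\bar z)=\overline{Q(z)}$,
and put
\[
 K(z,w)=\frac{Q(z)-\overline{Q(w)}}{z-\bar w}.
\]
One writes $Q\in\mathbf N_\kappa$ if $\kappa$ is the largest number of negative
eigenvalues among the matrices $(K(z_j,z_l))$ formed at finitely many points of
holomorphy. A \emph{generalized zero of nonpositive type} (GZNT) of
$Q\in\mathbf N_1$ is a zero of $Q$ in the open upper halfplane $\dC^+$, or a
point $z_0\in\dR$ with
\begin{equation}\label{gznt}
 \lim_{z\nt z_0}\frac{Q(z)}{z-z_0}\in(-\infty,0],
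\end{equation}
or the point $\infty$ if $\lim_{z\nt\infty}zQ(z)\in[0,\infty)$; the limits are
nontangential. By results of Kre\u{\i}n and Langer \cite{KL81,L}, such a point
exists and is unique. The functions
\[
 Q_\tau=\frac{Q-\tau}{1+\tau Q},\quad \tau\in\dR,
 \qquad Q_\infty=-\frac1Q,
\]
have kernels of the form $f(z)K(z,w)\overline{f(w)}$ with $f\not\equiv0$
meromorphic, so they belong to $\mathbf N_1$ along with $Q$. Let $\alpha(\tau)$
be the GZNT of $Q_\tau$. The object of study is the \emph{path}
\[
 \cF_Q=\{\,\alpha(\tau):\tau\in\dR\cup\{\infty\}\,\}.
\]

The main theorem of de Snoo, Winkler, and Wojtylak \cite[Theorem 4.1]{SWW}
says that near a real point of holomorphy the path behaves like that of $-z$,
$z^2$, $-z^2$, or $z^3$. Two examples show why the list ends there. The
function $z^4$ takes the value $-1$ at both $e^{\pi i/4}$ and $e^{3\pi i/4}$.
The function $-z^3$ takes this value at $e^{2\pi i/3}$, and also at $1$, where
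its derivative is negative. In either case there would be two candidates for
$\alpha(-1)$. Thus the computation which locates $\alpha(\tau)$ also decides
which cases can occur.

The proof in \cite{SWW} treats these two tasks separately. First the possible
zeros are classified, by means of the factorization $Q=RM$, with $R$ rational
and $M\in\mathbf N_0$ (see \cite{DHS1,DLLSh}), and the integral representation
and Laurent expansion of $M$. Then branches of $Q^{-1}$ are selected case by
case. In the proof below the first stage is absent, and the second is a single
computation.

The paper is arranged as follows. Section \ref{prel} collects the
preliminaries, including a proof of the uniqueness of the GZNT; its existence
serves only to define $\alpha(\tau)$ for every $\tau$. The main theorem is
proved in Section \ref{local}. The other two principal results of \cite{SWW}
follow in Sections \ref{interval} and \ref{real}. In the criterion for real
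intervals, a look at the first and last solution of $Q(x)=\tau$ replaces
several pages of estimates for $Q'$. For entirely real paths, the Schwarz--Pick
lemma replaces a comparison of spectral measures. No result of \cite{SWW} is
assumed.

The study of $\alpha(\tau)$ began in \cite{DHS1}, and the classification of
real zeros goes back to \cite{DHS3}. The sequel \cite{SWW2} to \cite{SWW} proves
that the whole path is continuous and treats nonsymmetric continuations of $Q$
across $\dR$; these topics are not pursued here. Its local analysis again
proceeds by factorization and separate cases. Local inversion of $Q$ is used in
both of these papers, as it is below. The principle that the number of negative
squares limits the number of solutions of $Q(z)=w$ is classical; see
\cite{KL81} and, for recent accounts, \cite{W} and \cite[Section 6.1]{E}.

\section{Preliminaries}\label{prel}

A function given on $\dC\setminus\dR$ is called holomorphic at a real point if
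it extends holomorphically to that point. For the symmetric functions
considered here the Taylor coefficients at such a point are real. A function of
the real variable $\tau$ is called holomorphic on an interval if it extends
holomorphically to a complex neighborhood of that interval.

\subsection{Uniqueness of the GZNT}

The following known fact is implicit in the notation $\alpha(\tau)$. Its proof
is a matrix form of the standard argument that a Pontryagin space with one
negative square has no nonpositive subspace of dimension two.

\begin{lemma}\label{unique}
A function $Q\in\mathbf N_1$ has at most one GZNT.
\end{lemma}

\begin{proof}
Suppose that $z_1\ne z_2$ are GZNTs. Both may be assumed finite. Otherwise take
a real $a\ne z_1,z_2$ and pass to $Q(a-1/z)$, which has the kernel
$K(a-1/z,a-1/w)/(z\bar w)$ and the GZNTs $1/(a-z_j)$.

Choose distinct $w_1,w_2\in\dC^+$ at which $Q$ is finite and nonzero. As
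$y\downarrow0$, the matrix of $K$ at the points $z_1+iy$, $z_2+iy$, $w_1$,
$w_2$ tends to
\[
 P=\begin{pmatrix}D&B\\B^*&C\end{pmatrix},
 \qquad B_{jl}=-\frac{\overline{Q(w_l)}}{z_j-\bar w_l}.
\]
The block $D$ is diagonal, since $Q(z_j+iy)\to0$ and $z_1\neq\bar z_2$. Its
$j$th diagonal entry is $0$ if $z_j\in\dC^+$, and is the limit \eqref{gznt} at
$z_j$ if $z_j\in\dR$. Hence $D\le0$. The block $B$ is invertible, being a
Cauchy matrix times an invertible diagonal matrix. Fix $t>0$ with $t\|C\|<2$.
For $u\in\dC^2\setminus\{0\}$ and $v=(u,-tB^*u)$,
\[
 v^*Pv\le-t\,(2-t\|C\|)\,\|B^*u\|^2<0.
\]
So $P$ has at least two negative eigenvalues. The same is then true of the
matrix of $K$ for small $y>0$, contrary to $Q\in\mathbf N_1$.
\end{proof}

\subsection{A test for $\alpha(\tau)$}\label{testsec}

For $\tau\in\dR$ one has
\[
 Q-\tau=(1+\tau Q)\,Q_\tau,\qquad (1+\tau Q)(1-\tau Q_\tau)=1+\tau^2.
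\]
If either $Q-\tau$ or $Q_\tau$ tends to zero, their quotient therefore tends to
$1+\tau^2>0$. Hence $\alpha(\tau)$ is also the GZNT of $Q-\tau$; cf.\
\cite[Theorem 3.3]{SWW}. In particular, if $Q$ is holomorphic at
$z\in\dC^+\cup\dR$, then
\begin{equation}\label{test}
 z=\alpha(\tau)\quad\Longleftrightarrow\quad
 \begin{cases}
 Q(z)=\tau, & \text{if } z\in\dC^+,\\
 Q(z)=\tau \text{ and } Q'(z)\le0, & \text{if } z\in\dR.
 \end{cases}
\end{equation}

\subsection{Nevanlinna functions}

This subsection is not needed for the main theorem. The class $\mathbf N_0$
consists of the symmetric functions $M$ which are holomorphic with $\IM M\ge0$
on $\dC^+$. They have the representation
\begin{equation}\label{nev}
 M(z)=a+bz+\int_\dR\Bigl(\frac1{s-z}-\frac{s}{1+s^2}\Bigr)\,d\sigma(s),
\end{equation}
where $a\in\dR$, $b\ge0$, and $\sigma$ is a nonnegative measure with
$\int(1+s^2)^{-1}d\sigma(s)<\infty$. The function $M$ is holomorphic on an open
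interval $I$ exactly when $\sigma(I)=0$, and then $M'\ge0$ on $I$; see \cite{D}.
In that case $M$ has limits, possibly infinite, at the ends of $I$.

For $x\in\dR$ one has
\begin{equation}\label{mass}
 (x-z)M(z)\to\sigma(\{x\})
\end{equation}
when $z\to x$ nontangentially, or through an interval of holomorphy with
endpoint $x$. Indeed, the integrand in \eqref{nev} equals
$(1+s^2)^{-1}\bigl(z+\frac{1+z^2}{s-z}\bigr)$. For both kinds of approach
$|x-z|/|s-z|$ is eventually bounded, uniformly in $s\in\supp\sigma$, so
dominated convergence applies.

The next lemma is also standard; cf.\ \cite[Chapter IV]{D} and
\cite[Theorem 2.1]{SWW}.

\begin{lemma}\label{gap}
Let $M\in\mathbf N_0$. If $\lim_{y\downarrow0}\IM M(x+iy)=0$ for every $x$ in an
open interval $I$, then $M$ is holomorphic on $I$.
\end{lemma}

\begin{proof}
By \eqref{nev},
\[
 \IM M(x+iy)\ge\int_\dR\frac{y\,d\sigma(s)}{(s-x)^2+y^2}
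 \ge\frac{\sigma([x-y,x+y])}{2y}.
\]
Thus a distribution function of $\sigma$ has derivative zero at every point of
$I$, and $\sigma(I)=0$.
\end{proof}

\section{The path near a real point of holomorphy}\label{local}

The following statement is the main theorem, \cite[Theorem 4.1]{SWW}. The
hypothesis of one negative square enters the proof only through \eqref{test}
and the fact that $Q\not\equiv0$.

\begin{theorem}\label{main}
Let the GZNT $z_0$ of $Q\in\mathbf N_1$ be real, and let $Q$ be holomorphic at
$z_0$. Then there is $\ep>0$ such that $\alpha$ is continuous on $(-\ep,\ep)$
and holomorphic on $(-\ep,0)$ and on $(0,\ep)$, and exactly one of the
following statements holds, with $|\tau|<\ep$ throughout.
\begin{itemize}
\item[(1)] $Q'(z_0)<0$. On all of $(-\ep,\ep)$ the function $\alpha$ is real
and holomorphic, and $\alpha'<0$.

\item[(2a)] $Q'(z_0)=0$ and $Q''(z_0)>0$. The point $\alpha(\tau)$ lies in
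$\dC^+$ for $\tau<0$ and in $\dR$ for $\tau>0$, and
$\arg(\alpha(\tau)-z_0)\to\pi/2$ as $\tau\uparrow0$.

\item[(2b)] $Q'(z_0)=0$ and $Q''(z_0)<0$. The point $\alpha(\tau)$ lies in
$\dR$ for $\tau<0$ and in $\dC^+$ for $\tau>0$, and
$\arg(\alpha(\tau)-z_0)\to\pi/2$ as $\tau\downarrow0$.

\item[(3)] $Q'(z_0)=Q''(z_0)=0$ and $Q'''(z_0)>0$. The point $\alpha(\tau)$
lies in $\dC^+$ for $\tau\ne0$, and $\arg(\alpha(\tau)-z_0)$ tends to $\pi/3$
as $\tau\uparrow0$ and to $2\pi/3$ as $\tau\downarrow0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $Q(z)=c(z-z_0)^nh(z)$ with $n\ge1$, $c\in\dR\setminus\{0\}$, and
$h(z_0)=1$. Let $\phi$ be the local inverse of $|c|^{1/n}(z-z_0)h(z)^{1/n}$,
with the principal root. It has real Taylor coefficients, and
\[
 \phi(0)=z_0,\qquad \phi'(0)>0,\qquad Q(\phi(w))=(\sgn c)\,w^n.
\]
Hence, near $0$, the function $\phi$ is real with $\phi'>0$ on $\dR$, and it
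maps $\dC^+$ into $\dC^+$.

Put $\omega=e^{\pi i/n}$, and let $k=0$ if $c<0$ and $k=1$ if $c>0$. Then
$n\ge k+1$, because $Q'(z_0)\le0$. For small $t>0$,
\begin{equation}\label{formula}
 \alpha(-t^n)=\phi(t\omega^k),\qquad \alpha(t^n)=\phi(t\omega^{k+1}).
\end{equation}
Indeed, at these two points $Q$ takes the values $-t^n$ and $t^n$. The first
point lies in $\dC^+$ unless $k=0$, and the second unless $k+1=n$. In these
exceptional cases $Q(\phi(t))=-t^n$ or $Q(\phi(-t))=t^n$, respectively, and
differentiation in $t$ gives $Q'<0$ at the point in question. So \eqref{test}
yields \eqref{formula}.

The value $-t^n$ is also taken at $\phi(t\omega^{k+2})$. If $n>k+2$, this
point lies in $\dC^+$ and differs from $\phi(t\omega^k)=\alpha(-t^n)$, contrary
to \eqref{test}. Therefore $n$ is $k+1$ or $k+2$, that is,
\[
 (k,n)=(0,1),\quad(1,2),\quad(0,2),\quad\text{or}\quad(1,3).
\]
These are the conditions on the derivatives in (1), (2a), (2b), and (3), in
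this order. Formula \eqref{formula} gives the asserted continuity, holomorphy,
and location of $\alpha(\tau)$; for $n=1$ it reads $\alpha(\tau)=\phi(-\tau)$
for both signs of $\tau$. Since $\phi'(0)>0$, it also gives the limiting angles
$k\pi/n$ as $\tau\uparrow0$ and $(k+1)\pi/n$ as $\tau\downarrow0$.
\end{proof}

\section{Real intervals contained in the path}\label{interval}

Holomorphy at the GZNT is no longer assumed. The next result is
\cite[Theorem 5.1]{SWW}; as in that paper, the product form of $Q$ is part of
the hypothesis.

\begin{theorem}\label{onesided}
Let $Q=RM\in\mathbf N_1$, where $M\in\mathbf N_0$ and
\[
 R(z)=(z-z_0)^2\quad\text{or}\quad
 R(z)=\frac{(z-z_0)^2}{(z-\beta)(z-\bar\beta)},
\]
with $z_0\in\dR$ and $\beta\in(\dC^+\cup\dR)\setminus\{z_0\}$.
\begin{itemize}
\item[(i)] The path $\cF_Q$ contains $(z_0-\ep,z_0]$ for some $\ep>0$ if and
only if $M$ is holomorphic on an open interval with right endpoint $z_0$ and
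$0<M(z_0-)\le\infty$.
\item[(ii)] The path $\cF_Q$ contains $[z_0,z_0+\ep)$ for some $\ep>0$ if and
only if $M$ is holomorphic on an open interval with left endpoint $z_0$ and
$-\infty\le M(z_0+)<0$.
\end{itemize}
\end{theorem}

\begin{proof}
Passing to $-Q(-z)=R(-z)\bigl(-M(-z)\bigr)$ reflects the path in the imaginary
axis and interchanges the two statements. So it suffices to prove (i). Write
$R(z)=(z-z_0)^2r(z)$, so that $r(z_0)>0$. By \eqref{mass}, the nontangential
limit of $Q(z)/(z-z_0)$ at $z_0$ is $-r(z_0)\sigma(\{z_0\})\le0$. Thus
$z_0=\alpha(0)\in\cF_Q$.

($\Leftarrow$) Choose $p<z_0$ such that $Q$ is holomorphic and positive on
$[p,z_0)$. By \eqref{mass}, $Q(x)\to0$ as $x\uparrow z_0$. For every $x<z_0$
close enough to $z_0$, the number $\tau=Q(x)$ therefore satisfies
\[
 Q(z_0-)=0<\tau<Q(p).
\]
Let $u$ and $v$ be the first and the last point of $(p,z_0)$ at which $Q=\tau$,
so that $u\le x\le v$. By the intermediate value theorem, $Q>\tau$ on $[p,u)$
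and $Q<\tau$ on $(v,z_0)$. Hence $Q'(u)\le0$ and $Q'(v)\le0$. Now \eqref{test}
gives $u=\alpha(\tau)=v$, and so $x=\alpha(\tau)\in\cF_Q$.

($\Rightarrow$) Shrink $I=(z_0-\ep,z_0)\subset\cF_Q$ so that
$\alpha(\infty)\notin I$ and $R$ is finite with $R>0$ and $R'<0$ on $I$. Each
$x\in I$ is the GZNT of $Q-\tau$ for some real $\tau$; see Subsection
\ref{testsec}. Hence $M(x+iy)\to\tau/R(x)\in\dR$ as $y\downarrow0$, and $M$ is
holomorphic on $I$ by Lemma \ref{gap}. By \eqref{test},
\[
 0\ge Q'=R'M+RM'\ge R'M\quad\text{on } I,
\]
so $M\ge0$ on $I$. Since $M$ is nondecreasing and not identically zero there,
$M(z_0-)>0$.
\end{proof}

\section{Paths without nonreal points}\label{real}

The last result is \cite[Theorem 7.3]{SWW}. The first step of the proof, which
finds the sign of $\IM Q$, is the same as there. The point $\alpha(\infty)$ is
what that paper calls the generalized pole of nonpositive type of $Q$.

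\begin{theorem}
Let $Q\in\mathbf N_1$ satisfy $\cF_Q\subset\dR\cup\{\infty\}$, and put
$z_0=\alpha(0)$ and $\beta=\alpha(\infty)$. Then
\[
 Q(z)=c\,\frac{z-z_0}{z-\beta},\qquad Q(z)=\frac d{z-\beta},
 \qquad\text{or}\qquad Q(z)=\frac{z_0-z}d,
\]
according as both points are finite, $z_0=\infty$, or $\beta=\infty$. The
constants are real, with $c(z_0-\beta)<0$ and $d>0$.
\end{theorem}

\begin{proof}
A point of $\dC^+$ at which $Q$ has a pole or a real value would belong to
$\cF_Q$. So $\IM Q$ has constant sign on $\dC^+$, and this sign is negative
because $Q\notin\mathbf N_0$. Thus $-Q$ maps $\dC^+$ holomorphically into
itself. If it were not an automorphism, the Schwarz--Pick inequality would be
strict:
\[
 \frac{\IM Q(z)\,\IM Q(w)}{|Q(z)-\overline{Q(w)}|^2}
 >\frac{\IM z\,\IM w}{|z-\bar w|^2},\qquad z,w\in\dC^+,\quad z\ne w.
\]
This says that $K(z,z)K(w,w)>|K(z,w)|^2$. Since $K(z,z)<0$, the matrix of $K$
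at $z,w$ would have two negative eigenvalues, which is impossible. Hence $Q$ is
a real M\"obius transformation with negative determinant. Its zero is $z_0$ and
its pole is $\beta$, which gives the three forms.
\end{proof}

\end{document}
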